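\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[The Dirichlet problem with prescribed density]{The Dirichlet problem with prescribed density: a sharp threshold and the role of convexity}
\author{Claude}
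\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $\s_k(D^2u)=0$, $1\le k\le n-1$, with boundary values $\varphi$ and one pole of density $c$. On a smooth strictly convex domain the solution is smooth once $c$ exceeds a threshold $c_*$, defined by a first order condition on the boundary. The threshold is sharp: for each $k\ge2$ there are smooth data on a ball for which $c_*>0$ and no solution with $0<c<c_*$ is $C^2$. For $\varphi=0$ the solution is real analytic away from the pole in every bounded convex domain, polytopes included. Convexity cannot be replaced by the natural condition for solvability: we construct a smooth, strictly $(n-2)$-convex domain whose Green function for $\s_{n-1}$ has an interior singularity other than the pole. The smoothness theorem also holds for the complex $k$-Hessian equations, $k<n$, for which it is the analog of Lempert's theorem.
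\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{int}
This paper concerns the regularity of solutions to the Dirichlet problem with prescribed density (DPPD) for the homogeneous $k$-Hessian equation in a bounded domain $\Omega\subset\R^n$. Here $n\ge3$ and $1\le k\le n-1$.

We begin with the notation. For a symmetric matrix $A$ with eigenvalues $\la_1\ge\cdots\ge\la_n$, let $\s_k(A)$ be their $k$-th elementary symmetric function, and let
\[\Gamma_k=\{A:\s_1(A)>0,\dots,\s_k(A)>0\}.\]
Put $\al=2-\frac nk<1$. The Riesz kernel $K(x)=K(|x|)$ is $|x|^\al$ if $\al>0$, $\log|x|$ if $\al=0$, and $-|x|^\al$ if $\al<0$. A smooth domain is \emph{strictly $m$-convex} if its principal curvatures satisfy $\s_j(\kappa)>0$ for $1\le j\le m$. It is \emph{strictly convex} if they are all positive.

\begin{definition}
A continuous function $u$ is a \textbf{subsolution} if $D^2\phi\in\bar\Gamma_k$ wherever a $C^2$ function $\phi$ touches $u$ from above. It is a \textbf{solution} of $\s_k(D^2u)=0$ if moreover $D^2\phi\notin\Gamma_k$ wherever $\phi$ touches $u$ from below. A solution is \textbf{nondegenerate} if it is smooth and $\la_{n-1}(D^2u)>0$.
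\end{definition}

Thus a $C^2$ function is a solution exactly when $D^2u\in\p\Gamma_k$. At a nondegenerate solution the equation is elliptic (Lemma \ref{lem-alg}).

\begin{definition}
A function $u$ has \textbf{density $c\ge0$ at $z$}, written $\Theta(u,z)=c$, if as $x\to z$
\[u(x)=\begin{cases}cK(x-z)+O(1)&\text{when }\al\le0,\\ u(z)+(c+o(1))K(x-z)&\text{when }\al>0.\end{cases}\]
\end{definition}

Given $z\in\Omega$ and $c>0$, the DPPD asks for $u\in C(\bar\Omega\setminus\{z\})$ with
\be\label{eq-main}
\left\{\begin{aligned}
\s_k(D^2u)&=0&&\text{in }\Omega\setminus\{z\},\\
u&=\varphi&&\text{on }\p\Omega,\\
\Theta(u,z)&=c.
\end{aligned}\right.
\ee
By Harvey and Lawson \cite[Theorems 1.3, 3.5 and 7.4]{HL16}, it has a unique solution $u_c$ if $\Omega$ is smooth and strictly $(k-1)$-convex and $\varphi$ is continuous. The solution with $\varphi=0$ and $c=1$ is the \emph{Green function} $G$. For $\varphi=0$ we have $u_c=cG$.

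Now let $\Omega$ be smooth and strictly convex, with outer normal $\nu$ and second fundamental form $\II>0$. For $\varphi\in C^\infty(\p\Omega)$ define a quadratic form on $T\p\Omega$ by
\[H_c=\nabla^2\varphi+(\p_\nu u_c)\,\II,\qquad \p_\nu u_c(x)=\liminf_{t\downarrow0}\frac{u_c(x)-u_c(x-t\nu)}t,\]
where $\nabla^2$ is the Hessian of $\p\Omega$. If $u_c$ is smooth, $H_c$ is the tangential part of $D^2u_c$. By comparison $H_c$ is nondecreasing in $c$. Set
\be\label{threshold}
c_*=\inf\{c>0: H_c\text{ is uniformly positive definite on }\p\Omega\}.
\ee
Our first theorem concerns the range of densities.

\begin{theorem}
\label{thm-main}
{\rm(a)} Let $\Omega$ be bounded, smooth and strictly convex, $z\in\Omega$, and $\varphi\in C^\infty(\p\Omega)$. Then $c_*\le C(n,k,\Omega,z)\|\varphi\|_{C^2}$. For every $c>c_*$ the solution $u_c$ is smooth and nondegenerate on $\bar\Omega\setminus\{z\}$, and
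\be\label{asym}
D^mu_c(x)=cD^mK(x-z)+o(|x-z|^{\al-m})\quad\text{as }x\to z,\qquad m\ge1.
\ee
It is real analytic in $\Omega\setminus\{z\}$, and up to the boundary if $\p\Omega$ and $\varphi$ are analytic.

{\rm(b)} Let $2\le k\le n-1$, $\Omega=B_1$ and $z=0$. There is $\varphi\in C^\infty(\p B_1)$ such that $c_*>0$ and $u_c\notin C^2(B_1\setminus\{0\})$ for every $c\in(0,c_*)$.
\end{theorem}

The next two theorems concern the hypothesis on the domain.

\begin{theorem}
\label{thm-convex}
Let $\Omega\subset\R^n$ be any bounded convex domain and $z\in\Omega$. The Green function exists and is unique. It is real analytic and nondegenerate in $\Omega\setminus\{z\}$, satisfies \eqref{asym} with $c=1$, and its level sets there are convex hypersurfaces with positive principal curvatures.
\end{theorem}

For $k\ge2$ this does not extend to general smooth boundary values, however large $c$ is; see Remark \ref{rmk-cone}.

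\begin{theorem}
\label{thm-counter}
For every $n\ge3$ there are a bounded, smooth, strictly $(n-2)$-convex domain $\Omega\subset\R^n$ and a point $z\in\Omega$ such that the Green function of $\s_{n-1}$ is not in $C^\infty(\Omega\setminus\{z\})$. For $2\le k\le n-2$, the Green function of $\s_k$ on this domain is not real analytic in $\Omega\setminus\{z\}$.
\end{theorem}

Finally, consider $\s_k(u_{i\bar j})=0$ in $\mathbb C^n=\R^{2n}$. The definitions are the same, with $\al=2-\frac{2n}k$ and with the cone condition imposed on the complex Hessian. Nondegeneracy now means $\la_{2n-1}(D^2u)>0$ for the real Hessian.

\begin{theorem}
\label{thm-complex}
Theorem \ref{thm-main}{\rm(a)} holds for the equation $\s_k(u_{i\bar j})=0$ on bounded, smooth, strictly convex domains in $\mathbb C^n$, for $n\ge2$ and $1\le k\le n-1$. In particular, the Green function of this equation is smooth on $\bar\Omega\setminus\{z\}$.
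\end{theorem}

We do not decide whether smoothness itself can fail in Theorem \ref{thm-counter} when $2\le k\le n-2$. We also leave aside the endpoint $c=c_*$, and we do not claim that smoothness is lost below $c_*$ for every $\varphi$.

\subsection{Related work}
Lempert \cite{Lem83} treated the complex Monge--Amp\`ere equation on strictly convex domains with analytic data and large density. Xiao \cite{X} proved a real analog: for $k=n-1$ and $\Omega$ smooth and strictly convex, $u_c$ is smooth for all sufficiently large $c$, with $|D^mu_c|\le C_m|x-z|^{\al-m}$ for $m\ge1$. Theorem \ref{thm-main}(a) contains that result. It is suggested in \cite[Section 1.2]{X} that strict convexity is necessary for smoothness. Theorems \ref{thm-convex} and \ref{thm-counter} show that, for interior smoothness of the Green function, convexity is enough and strict $(n-2)$-convexity is not.

The closest later work is that of Zhang and Zhou \cite{ZZ}. For all $k\le n-1$ they prove that the Green function of a smooth, strictly convex domain is smooth and has strictly convex level sets. This is the smoothness assertion of Theorem \ref{thm-main}(a) for $\varphi=0$. Theorem \ref{thm-convex} removes both the smoothness and the strictness from the interior part of their theorem. Zhang, Zhang and Zhu \cite{ZZZ} treat convex rings, and prove smoothness in the exterior of a convex body whose boundary contains no segment.

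On strictly $(k-1)$-convex domains the Green function is $C^{1,1}$ away from the pole, by Gao, Ma and Zhang \cite{GMZ}. For the complex $k$-Hessian equation, $C^{1,1}$ regularity is due to Gao, Ma, Yu and Zhang \cite{GMYZ}. Theorem \ref{thm-counter} is a real counterpart of the nonsmooth pluricomplex Green function of Bedford and Demailly \cite{BD88}, with a different mechanism.

\subsection{Comments on the proof}
The Legendre transform takes nondegenerate solutions of $\s_k=0$ to nondegenerate solutions of $\s_{n-k}=0$. An upper bound for the Hessian of the transform is a lower bound for $\la_{n-1}(D^2u)$, the quantity that controls ellipticity in \cite{X}. The resulting maximum principles (Lemma \ref{lem-max}) were obtained by direct computation in \cite[Lemma 3.1]{ZZ}, and the dual equation also appears in \cite{ZZZ}. For harmonic functions compare Gleason and Wolff \cite{GW91}. Our proof of Lemma \ref{lem-max} uses only the convexity of two cones, so it carries over to $\mathbb C^n$ once the dual cone is found.

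On a general convex domain we localize both bounds with the Pogorelov type estimate of Chou and Wang \cite{CW01}. A cutoff in the dual estimate was used in \cite[Proposition 6.1]{ZZZ}, in directions with a unique support point. The new step is Lemma \ref{lem-eta}, which shows that our cutoff stays positive in the interior even when $\p\Omega$ has faces.

For Theorem \ref{thm-counter}, symmetry forces a smooth Green function to be affine to infinite order along an axis at some point. We rule this out with a \L ojasiewicz type inequality (Proposition \ref{prop-loj}). Its proof treats the inverse of the gradient map as a multivalued harmonic function, in the spirit of Almgren \cite{Alm}.

\subsection{Outline}
Section \ref{np} contains the algebra and the comparison principles, and Section \ref{sec-AB} treats the pole. The two parts of Theorem \ref{thm-main} are proved in Sections \ref{sec-def} and \ref{sec-sharp}. Sections \ref{sec-convex}, \ref{sec-counter} and \ref{sec-complex} prove Theorems \ref{thm-convex}, \ref{thm-counter} and \ref{thm-complex}. Except in Section \ref{sec-counter}, we take $z=0$.

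\section{Notations and preliminaries}
\label{np}
We write $x=(x_1,x')$, and $(\la|i)$ for the vector $\la$ with its $i$-th entry deleted. Let
\[F(A)=\sup\{t:A-tI\in\Gamma_k\}.\]
Since $\Gamma_k$ is a convex cone \cite{Gar}, $F$ is concave and homogeneous of degree one. It is monotone, $F(A+tI)=F(A)+t$, and our solutions are the viscosity solutions of $F(D^2u)=0$.

We use the following standard facts \cite{HL09,TW99}. The comparison principle holds on bounded open sets. Locally uniform limits of solutions are solutions. Sums and mollifications of subsolutions are subsolutions. A subsolution is subharmonic on every affine subspace of dimension at least $n-k+1$.

The eigenvalues of $D^2K$ are a positive multiple of $(1,\dots,1,1-\frac nk)$, so $K$ is a nondegenerate solution in $\R^n\setminus\{0\}$. Let
\[\Sigma_k=\{A\in\p\Gamma_k:\la_{n-1}(A)>0\}.\]
We denote by $T=\s_k'(A)$ the matrix $(\p\s_k/\p a_{ij})$. Its eigenvalues are $T_i=\s_{k-1}(\la|i)$. The next lemma is a quantitative form of \cite[Lemma 2.2]{ZZ} and \cite[Lemma 2.1]{ZZZ}.

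\begin{lemma}
\label{lem-alg}
Suppose $\la_{n-1}(A)>0$ and $\s_k(A)=0$. Then $A\in\Sigma_k$, $\la_n<0$, and
\be\label{ell}
T_n\ge T_i\ge\frac{T_n}{k(1+\la_i/|\la_n|)^2}>0,\qquad i<n.
\ee
Moreover $A^{-1}\in\Sigma_{n-k}$ and $\s_{n-k}'(A^{-1})=|\det A|^{-1}ATA$.
\end{lemma}
\begin{proof}
We have $0=\s_k(\la|n)+\la_nT_n$, where $\s_k(\la|n)$ and $T_n$ are positive. So $\la_n<0$. Increasing $\la_n$ gives a path in $\{\s_k>0\}$ to the positive cone, so $A\in\p\Gamma_k$.

Put $s_j=\s_j(\la|in)\ge0$. Then $T_i=s_{k-1}+\la_ns_{k-2}\le s_{k-1}+\la_is_{k-2}=T_n$. The equation and Newton's inequality give
\[T_iT_n=s_{k-1}^2-s_ks_{k-2}\ge s_{k-1}^2/k>0.\]
Hence $s_{k-2}\le s_{k-1}/|\la_n|$ and $T_n\le s_{k-1}(1+\la_i/|\la_n|)$, which proves \eqref{ell}. The last assertions follow from the identity $\s_{n-k}(B)=\det B\,\s_k(B^{-1})$ and its derivative.
\end{proof}

Thus $F$ is real analytic near $\Sigma_k$, and $(F^{ij})=T/\tr T>0$ on $\Sigma_k$. For a nondegenerate solution we write $L=F^{ij}(D^2u)\p_i\p_j$ and $(u^{ij})=(D^2u)^{-1}$.

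\begin{lemma}
\label{lem-max}
Let $u$ be a nondegenerate solution. Then $Lu=0$, and $L(X\cdot Du)=0$ for every infinitesimal rigid motion $X$. For every constant vector $e$,
\[Lu_{ee}\ge0,\qquad L(u^{ij}e_ie_j)\ge0,\qquad L(u^{ij}u_iu_j)\ge0.\]
Consequently $|Du|$, $\la_1(D^2u)$ and $1/\la_{n-1}(D^2u)$ obey the maximum principle.
\end{lemma}
\begin{proof}
The identities express the homogeneity and the invariance of $F$. Fix $x_0$. As $\Gamma_k$ is convex, the function $F^{ij}(D^2u(x_0))u_{ij}(x)$ is nonnegative, and it vanishes at $x_0$. Hence $Lu_{ee}(x_0)\ge0$.

Let $v(p)=p\cdot x-u(x)$, $p=Du(x)$, be the local Legendre transform, so that $Dv=x$ and $D^2v=(u^{ij})$. Since $L(Du)=0$, every smooth function $g(p)$ satisfies
\be\label{dual}
L(g(Du))=a^{ij}g_{ij}(Du),\qquad (a^{ij})=D^2u\,(F^{ij})\,D^2u.
\ee
By Lemma \ref{lem-alg}, $D^2v$ lies on the boundary of the convex cone $\Gamma_{n-k}$, with inner normal $(a^{ij})$. The argument above therefore gives $a^{ij}v_{ij}=a^{ij}v_{ije}=0\le a^{ij}v_{ijee}$. Now take $g=v_{ee}$ and $g=v_{ij}p_ip_j$. For the last assertion, note that $1/\la_{n-1}$ is the largest eigenvalue of $(u^{ij})$.
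\end{proof}

\begin{lemma}
\label{lem-comp}
Let $U\ni0$ be bounded and open. Let $w$ be a subsolution and $u$ a solution in $U\setminus\{0\}$, both continuous up to $\p U$, with $\Theta(w,0)\ge\Theta(u,0)$. If $w\le u$ on $\p U$, then $w\le u$ in $U\setminus\{0\}$.
\end{lemma}
\begin{proof}
Adding $\e(K-K(R))$ to $w$, where $U\subset B_R$, we may assume that the densities differ. If $\al\le0$, then $w<u$ near $0$ and the usual comparison applies. If $\al>0$, comparison in $U\setminus\{0\}$ shows that a positive maximum of $w-u$ would be attained at $0$. But $0$ is a strict local minimum of $w-u$.
\end{proof}

In particular, solutions of \eqref{eq-main} are unique and $u_c$ is nonincreasing in $c$. The Green function decreases as $\Omega$ grows, and it is negative by the strong maximum principle for subharmonic functions. If $B_{2r}\subset\Omega\subset B_R$, then
\be\label{c0}
G\ge K-K(R)\ \text{ in }\Omega,\qquad G\le K-K(2r)\ \text{ in }B_{2r}.
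\ee
If $\Omega$ is also convex, comparison with affine functions that vanish on supporting hyperplanes gives
\be\label{lip}
G\ge-C(n,k,r,R)\dist(\cdot,\p\Omega)\quad\text{in }\Omega\setminus B_r.
\ee

\section{Asymptotic behavior near the singularity}
\label{sec-AB}
We use Savin's small perturbation theorem \cite[Theorem 1.1]{Sav}, as was done near a $k$-Hessian pole in \cite{SZ}. Applied to the operator $(M,x)\mapsto F(D^2w(x)+M)$ and combined with the Schauder estimates, it gives the following.

\begin{theorem}[Savin]
\label{savin}
Let $w$ be a nondegenerate solution near a closed ball $\bar B$, and let $m\ge2$ and $\e>0$. There is $\delta>0$ such that every solution $u$ in $B$ with $|u-w|\le\delta$ is smooth in $\frac12B$ and satisfies $\|u-w\|_{C^m(\frac12B)}\le\e$.
\end{theorem}

\begin{lemma}
\label{lem-pole}
Let $u$ and $u_j$ be solutions with density $c>0$ in a fixed punctured ball, and let $u_j\to u$ locally uniformly. Then $u$ satisfies \eqref{asym}. Moreover, there is $r_0>0$ such that, in $B_{2r_0}\setminus\{0\}$ and for all large $j$, the functions $u$ and $u_j$ are nondegenerate, $|Du_j|\ge\frac c2|DK|$, and $u_j\to u$ in $C^\infty_{loc}$.
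\end{lemma}
\begin{proof}
Fix $\delta\in(0,c/2)$. We first find $r>0$ and $a\in\R$ with
\be\label{sphere}
|u-cK-a|<\delta r^\al\quad\text{on }\p B_r.
\ee
For $\al\ne0$ this follows from the definition of density. Let $\al=0$, and fix a small ball $B$ centered at $0$. For a unit vector $e$, let $x^*$ be the reflection of $x$ in $e^\perp$. By uniform continuity there is $A$, independent of $e$, such that
\[u(x^*)\le u(x)+\delta/2+A\,x\cdot e\]
on the boundary of $B\cap\{x\cdot e>0\}$, away from $0$. The difference $u(x^*)-u(x)$ is bounded, so the proof of Lemma \ref{lem-comp} extends this inequality to the half ball. Hence the oscillation of $u$ on $\p B_r$ is at most $\delta/2+Ar$, which gives \eqref{sphere}.

For large $j$, \eqref{sphere} also holds for $u_j$, and Lemma \ref{lem-comp} gives $|u_j-cK-a|\le\delta r^\al$ in $B_r$. If $\al>0$, it follows that $(c-2\delta)K\le u_j-u_j(0)\le(c+2\delta)K$ on $\p B_r\cup\{0\}$, hence in $B_r$. So in all cases there are constants $a_j$ with
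\[|u_j-cK-a_j|\le2\delta|x|^\al\quad\text{in }B_r\setminus\{0\},\]
and likewise for $u$. For every $t<r/2$, the function $t^{-\al}u_j(tx)$ is therefore within $C\delta$ of $cK$ on $\{\frac12\le|x|\le2\}$, up to an additive constant. Since $\delta$ is arbitrary, Theorem \ref{savin} and the Schauder estimates give all the assertions.
\end{proof}

\section{Deformation process}
\label{sec-def}
\subsection{Set up}
We fix $c>0$ and deform the data in two stages, each with parameter $s\in[0,1]$:
\[\text{(I)}\quad\Omega_s=(1-s)B_1+s\Omega,\ \ \varphi_s=0;\qquad\quad\text{(II)}\quad\Omega_s=\Omega,\ \ \varphi_s=s\varphi.\]
Here $\varphi$ has been extended smoothly to $\bar\Omega$. The Minkowski sums $\Omega_s$ form a smooth family of strictly convex domains. They have defining functions $\rho$, uniformly bounded in $C^2$, with $\rho=0$ on $\p\Omega_s$ and $D^2\rho\ge I$ in $\Omega_s$.

Let $u^s$ solve \eqref{eq-main} with these data. It depends continuously on $s$, locally uniformly, by Lemma \ref{lem-comp} applied on $\Omega_s\cap\Omega_{s'}$ and by \eqref{lip}. Call $s$ \emph{good} if $u^s$ is smooth and nondegenerate on $\bar\Omega_s\setminus\{0\}$ and $D^2u^s$ is positive definite on $T\p\Omega_s$.

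\begin{lemma}
\label{lem-open}
The set of good parameters is open.
\end{lemma}
\begin{proof}
Let $s$ be good and $s_j\to s$. Lemma \ref{lem-pole} takes care of $B_{2r_0}\setminus\{0\}$, and shows that $u^{s_j}\to u^s$ smoothly on $\p B_{r_0}$. On $\bar\Omega_s\setminus B_{r_0}$ the operator $L$ of $u^s$ is uniformly elliptic, with no zeroth order term. For large $j$, the implicit function theorem therefore gives a solution on $\bar\Omega_{s_j}\setminus B_{r_0}$ with the boundary values of $u^{s_j}$, which is $C^{2,1/2}$ close to $u^s$ after identifying the domains. It is smooth by Schauder theory and equals $u^{s_j}$ by comparison. So $s_j$ is good.
\end{proof}

\subsection{$C^1$ and $C^2$ estimates}
\begin{lemma}
\label{lem-closed}
Let $s_j\to s$ be good parameters, and suppose $D^2u^{s_j}\ge\delta>0$ on $T\p\Omega_{s_j}$. Then $s$ is good.
\end{lemma}
\begin{proof}
Take $r_0$ from Lemma \ref{lem-pole}. Write $u$, $\varphi$, $\Omega$ for the objects at $s_j$, and $U=\Omega\setminus\bar B_{r_0}$. Constants are independent of $j$. Near $\p B_{r_0}$ all derivatives of $u$ are bounded and $\la_{n-1}\ge1/C$.

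We have $L\rho\ge1$ and $|L(u-\varphi)|\le C$, so $|u-\varphi|\le-C\rho$ in $U$. Thus $|Du|\le C$ on $\p U$, and hence in $U$. This also bounds the tangential Hessian $\nabla^2\varphi+u_\nu\II$.

For the mixed derivatives we follow \cite{CNS}. Let $\tau$ be a unit tangent vector at $y\in\p\Omega$. Choose a skew matrix $S$, $|S|\le C$, with $S\nu(y)=D_\tau\nu(y)$, and let $X=\tau+S(x-y)$. For any tangent vector $\tau'$ at $y$,
\[D_{\tau'}(X\cdot\nu)=-\tau'\cdot D_\tau\nu+\tau\cdot D_{\tau'}\nu=0.\]
So $w=X\cdot D(u-\varphi)$ satisfies $|w|\le C|x-y|^2$ on $\p U$ and $|Lw|\le C$ in $U$. The maximum principle gives $|w|\le C|x-y|^2-C'\rho$. Hence $|w_\nu(y)|\le C$ and $|u_{\tau\nu}(y)|\le C$.

The tangential block of $D^2u(y)$ is at least $\delta$, the mixed entries are bounded, and $D^2u(y)$ is not positive definite. Therefore $u_{\nu\nu}(y)\le C$. By interlacing, $\la_{n-1}\ge\delta$ on $\p\Omega$. Lemma \ref{lem-max} now gives
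\[1/C\le\la_{n-1}(D^2u)\le\la_1(D^2u)\le C\quad\text{in }U.\]
So $D^2u$ stays in a fixed compact set $E\subset\Sigma_k$. The operator $\min_{B\in E}F^{ij}(B)A_{ij}$ is concave and uniformly elliptic in $A$, and it vanishes on $E$. The global Evans--Krylov and Schauder estimates \cite{CC,GT} then bound all derivatives of $u$ in $\bar U$, and we pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}(a)}
In stage (I), $s=0$ is good because $u^0=c(K-K(1))$. The functions $u^s$ are subharmonic, and by \eqref{c0} they are uniformly negative on a small fixed sphere. Hopf's lemma gives a positive lower bound for $\p_\nu u^s$, independent of $s$. By Lemmas \ref{lem-open} and \ref{lem-closed}, every $s$ is good. In particular $G$ is smooth up to $\p\Omega$, and $G_\nu>0$.

Let $-MI\le D^2\varphi\le MI$ in $\Omega$. The function $u_c-\varphi+M\rho$ is a subsolution with density $c$ and zero boundary values, so it is at most $cG$. Since $\rho_\nu\II=D^2\rho|_{T\p\Omega}\ge I$, we get
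\[H_c=D^2\varphi|_{T\p\Omega}+\p_\nu(u_c-\varphi)\,\II\ge(cG_\nu-2M\rho_\nu)\,\II.\]
Therefore $c_*\le2M\max_{\p\Omega}(\rho_\nu/G_\nu)$. The extension can be chosen with $M\le C\|\varphi\|_{C^2(\p\Omega)}$.

Now let $c>c_*$, so that $H_c\ge\delta>0$. In stage (II), $s=0$ is good. For $s>0$ we have $u^s=su_{c/s}$. If $s$ is good, the tangential Hessian of $u^s$ is $sH_{c/s}\ge s\delta$. So the good set is open, and it contains its positive limit points. Hence $s=1$ is good. Lemma \ref{lem-pole} gives \eqref{asym}. Smooth solutions of analytic elliptic equations are analytic, up to the boundary for analytic data \cite{Mor}. \qed

\section{Sharpness of the threshold}
\label{sec-sharp}
In this section $k\ge2$. Then every smooth convex function of $x_1$ is a solution with density $0$, and subsolutions are subharmonic on the slices $\{x_1=t\}$.

\begin{lemma}
\label{lem-axis}
Let $\Omega\ni0$ be a bounded convex domain of revolution about the $x_1$-axis, with $\sup_\Omega x_1=1$. Let $g$ be smooth and convex, let $u$ solve \eqref{eq-main} with $\varphi=g(x_1)$, and put $f(t)=u(te_1)$. Then $u\le g(x_1)$, strictly near $0$. There is $s\in(0,1]$ such that $f$ is concave and $f<g$ on $(0,s)$, while $u=g(x_1)$ for $x_1\ge s$. In particular, if $s<1$ and $g''(s)>0$, then $u$ is not $C^2$ near $se_1$.
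\end{lemma}
\begin{proof}
Lemma \ref{lem-comp} gives $u\le g(x_1)$. The inequality is strict near $0$, since $c>0$ and $\al<1$. By uniqueness $u$ is radial on each slice. It is also subharmonic there, so $u\ge f(x_1)$ for $0<x_1<1$.

If the chord $\ell$ of $f$ over $[a,b]\subset(0,1)$ lies below $g$, comparison in $\Omega\cap\{a<x_1<b\}$ gives $u\ge\ell(x_1)$. Hence $f$ is locally concave on $\{f<g\}$. Let $s$ be the first point of $(0,1]$ where $f=g$. On a component of $\{f<g\}$ in $(s,1)$, the concave function $f$ would lie above its chord, and so above $g$. Thus $f=g$ on $[s,1]$, and $u=g(x_1)$ for $x_1\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(b)}]
Let $g$ be smooth and even, with $g(t)=|t|$ for $|t|\ge\frac12$ and $g''>0$ for $|t|<\frac12$. A mollification of $|t|$ has these properties. Take $\varphi=g(x_1)$, and let $f_c$ and $s(c)$ be given by Lemma \ref{lem-axis}.

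\textbf{Step 1.} \emph{$c_*>0$.} By Lemma \ref{lem-comp}, $\varphi+cG\le u_c\le\varphi$. So for small $c$ the function $f_c$ is not concave on $(0,1)$, and $s(c)<1$. Then $u_c$ is affine on an open set, and part (a) shows that $c\le c_*$.

\textbf{Step 2.} \emph{If $c<c_*$, then $s(c)\le\frac12$.} Suppose $s(c)>\frac12$, and let $w=u_c-\varphi\le0$. This function is even in $x_1$. In the cap $\{x_1>\frac12\}$ it is subharmonic and not identically zero, so it is negative. Hopf's lemma gives $\p_\nu w\ge\delta>0$ on $\p B_1\cap\{|x_1|\ge\frac34\}$.

Next, $w$ is subharmonic on each slice and negative near the axis, so $w<0$ in $B_1\setminus\{0\}$. Thus $w$ is uniformly negative on $\{|x'|=\frac14,\ |x_1|\le\frac34\}$. Comparison with radial harmonic functions on the slices bounds $\p_\nu w$ below by a positive constant on the rest of $\p B_1$. Since $\varphi$ is convex, $H_c$ is uniformly positive, so $c\ge c_*$.

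\textbf{Step 3.} \emph{If $c<c_*$, then $s(c)<\frac12$.} Subtract $x_1$ from $\varphi$ and from all the solutions. Now $g$ is nonincreasing, positive for $t<\frac12$, and zero for $t\ge\frac12$. By Lemma \ref{lem-comp},
\be\label{interp}
u_a\ge\tfrac ab\,u_b+(1-\tfrac ab)\varphi\qquad\text{for }0<a<b.
\ee
Choose $c<c'<c''<c_*$. By \eqref{interp}, $u_{c''}<u_{c'}$ on a small sphere $\p B_r$. For small $\e>0$ the function
\[w(x)=u_{c''}((1-\e)x+\e e_1)\]
is a solution in $B_1\setminus\bar B_r$, and $w\le u_{c'}$ on $\p B_r$. Also $w\le g((1-\e)x_1+\e)\le g(x_1)$. Hence $w\le u_{c'}$ in $B_1\setminus B_r$.

By Step 2, $w(t_1e_1)=0$ for $t_1=(\frac12-\e)/(1-\e)<\frac12$. So $f_{c'}(t_1)\ge0$, and \eqref{interp} gives $f_c(t_1)>0$. If $s(c)=\frac12$, concavity would give $g(t)\ge f_c(t)\ge\delta(\frac12-t)$ on $[t_1,\frac12]$ for some $\delta>0$. This contradicts $g(\frac12)=g'(\frac12)=0$.

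Thus $g''(s(c))>0$, and Lemma \ref{lem-axis} completes the proof.
\end{proof}

\begin{remark}
\label{rmk-cone}
Let $\tau=1-x_1$, $\Omega=\{|x'|<\e\tau,\ \tau<2\}$ and $\varphi=x_1^2$. If $\e$ is small, then \eqref{eq-main} has no solution in $C^2(\Omega\setminus\{0\})$ for any $c>0$. Indeed, the Hessian of $\psi=\e^{-2}\tau|x'|^2-2\tau^3$ is a positive multiple of $\diag(0,1,\dots,1)+O(\e)$, which lies in $\Gamma_{n-1}$. Since $\psi\le-\tau^3$ in $\Omega$, comparison gives $x_1^2+C\psi\le u\le x_1^2$ for $x_1\ge\frac12$. So $f(t)=t^2+O((1-t)^3)$ is not concave near $1$, and Lemma \ref{lem-axis} applies with $s<1$.
\end{remark}

\section{Smooth solutions on arbitrary convex domains}
\label{sec-convex}
\subsection{The approximate problem}
Let $\Omega$ be bounded and convex. Choose smooth strictly convex domains $\Omega_j\uparrow\Omega$ with $B_{2r}\subset\Omega_j\subset B_R$, and let $u_j$ be their Green functions. By \eqref{lip} and Lemma \ref{lem-comp}, $0\le u_i-u_j\le\delta_i$ in $\Omega_i$ for $j\ge i$, where $\delta_i\to0$. So $u_j$ converges to a solution $u$ that vanishes continuously on $\p\Omega$.

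If $\al\le0$, then $u$ clearly has density $1$. If $\al>0$, then $-u_i(0)\ge K(2r)$ by \eqref{c0}. Hence
\[(1-C\delta_i)(u_i-u_i(0))\le u-u(0)\le(1+C\delta_i)(u_i-u_i(0))\]
on $\p\Omega_i\cup\{0\}$, and so in $\Omega_i$. Again $u$ has density $1$. Thus $u$ is the Green function of $\Omega$.

Take $r_0$ from Lemma \ref{lem-pole} and put $U_j=\Omega_j\setminus\bar B_{r_0}$. By \eqref{lip} and Lemma \ref{lem-max}, $|Du_j|\le M$ in $U_j$, with $M$ independent of $j$.

As in \cite{ZZ}, consider $Q_j=(D^2u_j)^{-1}(Du_j,Du_j)$. The Hessian has signature $(n-1,1)$. So $Q_j<0$ if and only if $Du_j\ne0$ and $D^2u_j$ is positive definite on $(Du_j)^\perp$. This holds on $\p\Omega_j$, and near $0$ by \eqref{asym}. By Lemma \ref{lem-max} it holds everywhere. The sets $\{u_j\le t\}$, with the pole included, are connected because $u_j$ has no critical points. They are therefore strictly convex bodies. Let
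\[h_j(p,t)=\max\{p\cdot x:u_j(x)\le t\}\]
be their support functions.

Fix $p\ne0$, and let $x(t)$ be the maximizer, so that $Du_j(x(t))=\mu(t)p$ with $\mu>0$. Differentiating this relation and $u_j(x(t))=t$ gives
\[\p_th_j=1/\mu,\qquad \mu\mu'\,(D^2u_j)^{-1}(p,p)=1.\]
So $\mu'<0$, and $h_j(p,t)-t$ is convex in $t$. Consequently
\be\label{min}
\text{if }p=Du_j(x),\text{ then }t\mapsto h_j(p,t)-t\text{ is smallest at }t=u_j(x).
\ee
Our cutoff function is
\be\label{eta}
\eta_j(x)=\max_{y\in\bar\Omega_j}\{u_j(x)+(y-x)\cdot Du_j(x)\}=h_j(p,0)-h_j(p,t)+t,
\ee
where $p=Du_j(x)$ and $t=u_j(x)$. It vanishes on $\p\Omega_j$, and $0\le\eta_j\le C$ in $U_j$ by \eqref{min} and the gradient bound.

\subsection{Interior $C^2$ estimates}
The next lemma is the argument of \cite{CW01}, written for the homogeneous equation.

\begin{lemma}
\label{lem-pog}
Let $w$ be smooth, with $D^2w\in\Sigma_m$ for some $1\le m\le n-1$ and $|Dw|\le M$. Let $\eta=\ell-w>0$, where $\ell$ is affine. At a local maximum of $\eta^4\la_1(D^2w)\exp(|Dw|^2/8M^2)$ we have $\eta\la_1\le120M|D\eta|$.
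\end{lemma}
\begin{proof}
Diagonalize $D^2w$ at the point. We may replace $\la_1$ by $w_{11}$ in the test function. Put $a=1/(4M^2)$, $T=\s_m'(D^2w)$, $b_i=w_{11i}/\la_1$ and $S=\sum T_i\la_i^2$. Differentiating the equation twice gives
\[\sum_iT_iw_{11ii}=\sum_{p\ne q}\s_{m-2}(\la|pq)\,(w_{pq1}^2-w_{pp1}w_{qq1}).\]
The terms with $w_{pp1}w_{qq1}$ contribute a nonnegative amount, because $\diag(w_{pp1})$ is tangent to the boundary of the convex cone $\Gamma_m$. Also $\s_{m-2}(\la|pq)\ge0$. The first and second derivative tests therefore give $4\eta_i/\eta+b_i+aw_i\la_i=0$ and
\be\label{pog}
0\ge aS-\sum_iT_i\Big(\frac{4\eta_i^2}{\eta^2}+b_i^2\Big)+2\la_1\sum_{i>1}\s_{m-2}(\la|1i)\,b_i^2.
\ee

\textbf{Case 1.} $|\la_i|\le\la_1/7$ and $T_1\le T_i/7$. Then
\[2\la_1\s_{m-2}(\la|1i)=2\la_1\frac{T_i-T_1}{\la_1-\la_i}\ge\frac32T_i,\qquad\frac{4\eta_i^2}{\eta^2}\le\frac12b_i^2+\frac12a^2M^2\la_i^2.\]
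So the index $i$ contributes at least $-\frac12a^2M^2T_i\la_i^2$ to the two sums in \eqref{pog}.

\textbf{Case 2.} For every other index, $T_i\le49S/\la_1^2$. Since $b_i^2\le32\eta_i^2/\eta^2+2a^2M^2\la_i^2$, the contribution is at least
\[-42^2S\eta_i^2/(\eta\la_1)^2-2a^2M^2T_i\la_i^2.\]

Summing and dividing by $S$, we get $42^2|D\eta|^2/(\eta\la_1)^2\ge a-2a^2M^2=1/(8M^2)$.
\end{proof}

\begin{lemma}
\label{lem-int}
In $U_j$ we have $\la_1(D^2u_j)\le C|u_j|^{-4}$ and $\la_{n-1}(D^2u_j)\ge\eta_j^4/C$, with $C$ independent of $j$.
\end{lemma}
\begin{proof}
The functions
\[u_j^4\,\la_1\exp(|Du_j|^2/8M^2)\qquad\text{and}\qquad\eta_j^4\,\la_{n-1}^{-1}\exp(|x|^2/8R^2)\]
vanish on $\p\Omega_j$ and are uniformly bounded on $\p B_{r_0}$. At an interior maximum of the first, apply Lemma \ref{lem-pog} to $u_j$ with $\ell=0$.

At a positive interior maximum of the second, let $y$ be the maximizer in \eqref{eta}, and let $v$ be the local Legendre transform of $u_j$. Then $y\cdot p-v(p)\le\eta_j$, with equality at the point. So Lemma \ref{lem-pog} applies to $v$, with $m=n-k$, $\ell(p)=y\cdot p$ and $|Dv|\le R$. It gives $\eta_j/\la_{n-1}\le240R^2$ there.
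\end{proof}

\subsection{Positivity of the cutoff}
The dual equation is uniformly elliptic in directions that are not nearly orthogonal to $p$. More precisely, let $B\in\Sigma_m$ and $T=\s_m'(B)$. For unit vectors $e$ and $\zeta$,
\be\label{radial}
B(e,e)\le0,\quad|e\cdot\zeta|\ge\delta\quad\Longrightarrow\quad T(\zeta,\zeta)\ge c(n,\delta)\tr T,
\ee
where $c(n,\delta)>0$. To see this, diagonalize $B$, and pick an index $i$ for which the $i$-th components of $e$ and $\zeta$ both have size at least $\delta/n$. If $i<n$, then $B(e,e)\le0$ gives $\la_i\le(n/\delta)^2|\la_n|$. So \eqref{ell} shows that $T_i$ is comparable to $\tr T$, whether or not $i=n$.

\begin{lemma}
\label{lem-eta}
If $x_j\to x_0\in\Omega\setminus\{0\}$, then $\liminf\eta_j(x_j)>0$.
\end{lemma}
\begin{proof}
Suppose that along a subsequence $\eta_j(x_j)\to0$ and $p_j=Du_j(x_j)\to p_0$. Since $u(x_0)<0$, \eqref{eta} shows that $p_0\ne0$. We may assume $p_0=|p_0|e_1$. Let
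\[t_0=\lim_{\delta\to0}\ \liminf_{j\to\infty}\ \inf\{u_j(x):|Du_j(x)-p_0|<\delta\}.\]
Then $t_0\le u(x_0)<0$. Also $t_0>-\infty$, because $|Du_j|$ is uniformly large near the pole. For a small $\tau\in(0,1)$ we use the variable $\xi(p)=(p-p_0)/(\tau|p_0|)$. Define $\e>0$ by $2R|p_0|\e=|t_0|/4$.

\textbf{Claim:} For fixed $\tau$ and large $j$, if $\xi(Du_j(x))$ lies in the disk $\{\xi_1=-1,\ |\xi'|\le\e\}$, then $u_j(x)\ge t_0/2$.

\textbf{Proof of the claim:} Put $t=u_j(x)$ and $Du_j(x)=(1-\tau)p_j+q$. Then $|q|\le\tau|p_0|\e+|p_j-p_0|$. The function $h_j$ is homogeneous and $R$-Lipschitz in $p$. Using \eqref{min} first at $x$ and then at $x_j$, we find
\begin{align*}
0\le\eta_j(x)&\le(1-\tau)\big(h_j(p_j,0)-h_j(p_j,t)\big)+2R|q|+t\\
&\le(1-\tau)\big(\eta_j(x_j)-t\big)+2R|q|+t.
\end{align*}
Thus $\tau t\ge\tau t_0/4-o(1)$ as $j\to\infty$, which proves the claim.

We now propagate this bound to $\xi=0$. Let
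\[\phi=1-\xi_1-2\e^{-2}|\xi'|^2,\qquad P=\{\xi_1>-1,\ \phi>0\},\qquad b=\frac{e^{A\phi}-1}{e^{2A}-1}.\]
The set $P$ is bounded and contains $0$, and $0\le b\le1$ on $\bar P$. The boundary of $P$ consists of the disk in the claim and a part where $b=0$.

If $\tau$ is small, then $|D\phi\cdot p|\ge|p|/2$ whenever $\xi(p)\in\bar P$. Since $Q_j<0$, we may apply \eqref{radial} with $B=(D^2u_j)^{-1}$, $e=p/|p|$ and $\zeta=D\phi/|D\phi|$. By \eqref{dual} and Lemma \ref{lem-alg}, there is $A$, independent of $\tau$ and $j$, such that the operator $L$ of $u_j$ satisfies
\[L\big(b(\xi(Du_j))\big)\ge0\quad\text{in }W_j=\{x\in\Omega_j\setminus\{0\}:\xi(Du_j(x))\in P\}.\]
The closure of $W_j$ avoids the pole.

Put $\theta=|t_0|b(0)/4$. By the definition of $t_0$, we can fix $\tau$ so small that $u_j\ge t_0-\theta$ on $\bar W_j$ for large $j$. Then
\be\label{barrier}
u_j\ge t_0-\theta+\tfrac12|t_0|\,b(\xi(Du_j))
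\ee
on $\p W_j$. Indeed, at each point of $\p W_j$ either $u_j=0$, or $b=0$, or the claim applies. Since $Lu_j=0$, \eqref{barrier} holds in $W_j$. Letting $Du_j\to p_0$ gives $t_0\ge t_0+\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
By Lemmas \ref{lem-pole}, \ref{lem-int} and \ref{lem-eta}, on each compact subset of $\Omega\setminus\{0\}$ the Hessians $D^2u_j$ stay in a compact subset of $\Sigma_k$ for large $j$. As in Lemma \ref{lem-closed}, the interior Evans--Krylov and Schauder estimates show that $u_j\to u$ smoothly. So $u$ is nondegenerate, and hence analytic. The limit $Q$ of $Q_j$ satisfies $Q\le0$ and $LQ\ge0$, and it is negative near $0$. By the strong maximum principle $Q<0$ everywhere. As for $u_j$, this gives the assertion on the level sets.
\end{proof}

\section{A nonsmooth Green function}
\label{sec-counter}
\subsection{A \L ojasiewicz type inequality}
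\begin{proposition}
\label{prop-loj}
Let $w$ be a smooth solution of $\s_{n-1}(D^2w)=0$ in an open set containing $0$, with $Dw(0)=0$. Suppose that the connected component of $0$ in $\{Dw=0\}$ is compact. Let $U_r$ be the component of $0$ in $\{|Dw|<r\}$. Then there are $C,\beta>0$ such that $\sup_{U_r}|x|\le Cr^\beta$ for all small $r$.
\end{proposition}
\begin{proof}
Let $J=-\det D^2w$, $T=\s_{n-1}'(D^2w)$ and $\mathcal L=T^{ij}\p_i\p_j=\p_i(T^{ij}\p_j)$. Since $\la_{n-1}+\la_n\ge0\ge\la_n$, we have $J\ge0$. Where $J=0$, the Hessian is nonnegative and its kernel has dimension at least two. The equation gives $\s_{n-1}(\la|i)=-\la_iT_i$ and $\la_i^2T_i=J$. Hence, for smooth $\chi$,
\be\label{ident}
\mathcal L(\chi(Dw))=J\,(\Delta\chi)(Dw),\qquad|\operatorname{cof}D^2w|^2=J\tr T.
\ee

\textbf{Step 1.} \emph{The multiplicity is finite.} A compact component of a locally compact space has a compact, relatively open neighborhood. So the component of $0$ lies in a relatively compact open set on whose boundary $Dw\ne0$. For small $r$, the map $Dw:U_r\to B_r$ is therefore proper. As $J\ge0$, all its regular values have the same number $q(r)$ of preimages, and its degree is $-q(r)$.

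If $q(r)=0$, then $J\equiv0$ and $D^2w\ge0$ in $U_r$. In that case $Dw+\e x$, which vanishes at $0$, would have positive degree for small $\e>0$. This is impossible, so $q(r)\ge1$. Since $q(r)$ is nondecreasing, it equals a constant $q$ for $r\le r_1$. For a regular value $p\in B_{r_1}$ define
\[S\psi(p)=\sum_{x\in U_{r_1},\ Dw(x)=p}\psi(x).\]
If $|p|<r\le r_1$, all $q$ points of this sum lie in $U_r$.

\textbf{Step 2.} \emph{For every subsolution $\psi\ge0$ on $\R^n$ and $3r<r_1$,}
\be\label{mean}
\sup_{U_r}\psi\le3^n\fint_{B_{3r}}S\psi.
\ee
By mollification we may assume that $\psi$ is smooth. For $\chi\in C_c^\infty(B_{r_1})$, the area formula and \eqref{ident} give
\be\label{push}
\int S\psi\,\Delta\chi\,dp=\int_{U_{r_1}}\chi(Dw)\,\mathcal L\psi\,dx.
\ee
G\aa rding's inequality gives $\mathcal L\psi\ge0$, so $S\psi$ is weakly subharmonic. Hence the right side of \eqref{mean} bounds $S\psi$ almost everywhere in $B_{2r}$. It therefore bounds $\psi$ on $U_{2r}\cap\overline{\{J>0\}}$.

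To reach the remaining points, take a smooth $g\ge0$ on $B_{2r}$ that vanishes on $B_r$ and tends to infinity at $\p B_{2r}$. The function $\psi+\e|x|^2-g(Dw)$ attains its maximum over $U_{2r}$ at some $\bar x$. Suppose $J=0$ near $\bar x$. Then $w$ is convex near $\bar x$. For $e\in\ker D^2w(\bar x)$, the function $w_{ee}$ has a minimum at $\bar x$, so $Dw_{ee}=0$ and $(g(Dw))_{ee}=0$ there. But $\psi+\e|x|^2$ is strictly subharmonic on a $2$-plane in this kernel, a contradiction. So $\bar x\in\overline{\{J>0\}}$, and \eqref{mean} follows as $\e\to0$.

\textbf{Step 3.} \emph{Decay.} The function $m(r)=\fint_{B_r}S(|x|^2)$ is positive and nondecreasing. By \eqref{mean} and iteration, it suffices to show that $\limsup_{r\to0}m(r)/m(9r)<1$.

Suppose not. Rescaling $x$ and $p$, we obtain solutions $w_i$, with the same $q$, for which $m_i(1)=1$ and $m_i(9)\to1$. Write $U^i_r$, $S_i$, $J^{(i)}$, $T^{(i)}$ for the corresponding objects. By \eqref{mean}, the sets $U_3^i$ lie in a fixed ball. By Jensen's formula, the mass of $\Delta S_i(|x|^2)$ in $B_3$ is at most $C(m_i(9)-m_i(1))$. So \eqref{push} gives
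\[\int_{U_3^i}\tr T^{(i)}\,dx\to0,\qquad\text{while}\quad\int_{U_3^i}J^{(i)}dx=q|B_3|.\]
The cofactor matrix is divergence free. For a polynomial $\psi$ and $\chi\in C_c^\infty(B_3;\R^n)$, we thus have
\[\int S_i\psi\,\operatorname{div}\chi\,dp=\int_{U_3^i}\big\langle(\operatorname{cof}D^2w_i)D\psi,\chi(Dw_i)\big\rangle\,dx.\]
By \eqref{ident} and the Cauchy--Schwarz inequality, the total variation of $S_i\psi$ in $B_3$ tends to zero. By the Poincar\'e inequality, along a subsequence $S_i\psi$ converges to a constant, in $L^1(B_3)$ and almost everywhere, for every monomial $\psi$.

Choose $p\in B_1$ that is regular for all $i$ and at which all these sequences converge. Along a further subsequence its preimages converge to points $y_1,\dots,y_q$. By polynomial approximation,
\be\label{limit}
S_i\psi\to\sum_l\psi(y_l)\quad\text{in }L^1(B_3)\text{ for every continuous }\psi.
\ee
In particular $\sum|y_l|^2=1$. Let $y_1$ have the largest norm, so that $y_1\cdot(y_l-y_1)<0$ whenever $y_l\ne y_1$. For large $A$ the function
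\[\psi(x)=\max\big\{0,\ |x-y_1|^{\frac{n-2}{n-1}}+A\,y_1\cdot(x-y_1)\big\}\]
vanishes at every $y_l$. It is a subsolution on $\R^n$, since no test function touches it from above at $y_1$. By \eqref{mean} and \eqref{limit}, $\sup_{U_1^i}\psi\to0$.

On the other hand, $\psi$ is positive on a small sphere $\p B_s(y_1)$ with $s<|y_1|$. The connected set $U_1^i$ contains $0$ and points tending to $y_1$, so it meets this sphere for large $i$. This is a contradiction.
\end{proof}

To verify the compactness hypothesis we shall use the following lemma.

\begin{lemma}
\label{lem-bdry}
Let $\Omega$ be smooth and strictly $(k-1)$-convex, and suppose $G\in C^1(\Omega\setminus\{z\})$. If $x_i\to y\in\p\Omega$ and $DG(x_i)\to p$, then $p$ is a nonnegative multiple of $\nu(y)$.
\end{lemma}
\begin{proof}
Near $\p\Omega$ there is a defining function $\rho$ with $D^2\rho\in\Gamma_k$ \cite{CNS}, and comparison gives $C\rho\le G\le0$ there. Comparing $G$ with its translates shows that $G$ is Lipschitz outside any ball around $z$.

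Let $e\cdot\nu(y)>0$. Choose a small ball $B$ around $y$ so that $x-he\in\Omega$ for $x\in\bar\Omega\cap\bar B$ and small $h>0$. For small $\e$ the function $\psi=\rho-\e|x-y|^2$ is a subsolution in $\Omega\cap B$. With $C'$ large and independent of $h$, we have $G(x-he)+C'h\psi(x)\le G(x)$ on $\p(\Omega\cap B)$, hence in $\Omega\cap B$. So $G_e\ge C'\psi$, and $p\cdot e\ge0$. This holds for every such $e$, which proves the lemma.
\end{proof}

\subsection{The domain}
Fix a large $R$ and place unit balls at the points $\pm Re_j$, $1\le j\le n$. Join each of the two balls at $\pm Re_1$ to each of the balls at $\pm Re_j$, $j\ge2$, by a straight tube, using the neck of Lemma \ref{lem-neck} at both ends. Call the result $\Omega_0$. For $\Lambda\gg R$, add a unit ball centered at $(\Lambda-1)e_1$ and join it in the same way to the ball at $Re_1$. This gives $\Omega\supset\Omega_0$. Tubes at the same ball make angles of at least $\pi/3$, so the necks are disjoint. Both domains are smooth and strictly $(n-2)$-convex. We take $z=-Re_1$.

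The domain $\Omega$ is invariant under permutations and sign changes of $x_2,\dots,x_n$. It contains the segment $\{te_1:R-1<t<\Lambda\}$, whose endpoints are on $\p\Omega$. Moreover,
\be\label{normal}
y\in\p\Omega,\quad y_1>R-1,\quad\nu(y)=e_1\quad\Longrightarrow\quad y=\Lambda e_1.
\ee
Indeed, on the axial tube and its necks the normal has a nonzero radial component. On a slanted tube leaving the ball at $Re_1$ in the direction $d$, the part with $y_1>R-1$ has $\nu\cdot d\ge0$, whereas $e_1\cdot d<0$. The point $(R+1)e_1$ is not on $\p\Omega$.

\subsection{Proof of Theorem \ref{thm-counter}}
Let $2\le k\le n-1$, let $u$ be the Green function of $\Omega$, and assume $u\in C^\infty(\Omega\setminus\{z\})$. Put $f(t)=u(te_1)$ for $R-1\le t\le\Lambda$.

\textbf{Step 1.} \emph{An inflection point.} Comparison with the Green function of $\Omega_0$ gives $f(R)\le-\delta$, with $\delta>0$ independent of $\Lambda$. On $\Omega\cap\{x_1\ge R\}$ we have $|x'|\le1$, and $u\ge-C\Lambda$ by \eqref{c0}. The Hessian of $-e^{-\gamma x_1}(2-|x'|^2)$ there is a positive multiple of $\diag(0,1,\dots,1)+O(\gamma)$. So this function is a subsolution for a small fixed $\gamma>0$, and comparison gives
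\[0\ge f\ge-\e_\Lambda\quad\text{on }[\Lambda/2,\Lambda],\qquad\e_\Lambda=C\Lambda e^{-\gamma\Lambda/2}.\]
Fix $\Lambda$ so large that $\e_\Lambda<\delta/(2\Lambda)$, for each $k$.

The function $f$ has its minimum at some $t_1\in(R-1,\Lambda/2)$, where $f'=0$. There is also $t_2\in(\Lambda/2,\Lambda/2+1)$ with $f'(t_2)\le\e_\Lambda$. The number $\mu=\max_{[t_1,t_2]}f'$ is at least $\delta/(2\Lambda)>\e_\Lambda$, so it is attained at an interior point $t_0$. The tangent line $\ell(t)=f(t_0)+\mu(t-t_0)$ satisfies $\ell(t_0)<0$ and $\ell(t_2+1)\ge f(t_2)+\mu>0$. Hence
\be\label{zero}
\text{the zero of $\ell$ lies in }(R-1,\Lambda).
\ee

\textbf{Step 2.} \emph{$f''$ vanishes to infinite order at $t_0$.} By uniqueness $u$ has the symmetries of $\Omega$ listed above. So $D^2u(te_1)=\diag(f'',a,\dots,a)$ with $a=a(t)$ smooth, and the equation reads
\[a^{k-1}\Big(f''+\frac{n-k}ka\Big)=0.\]
Subharmonicity on hyperplanes gives $a\ge0$. If $a=0$, then $f''=\Delta u\ge0$. Therefore
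\[a=\frac k{n-k}\max\{-f'',0\}.\]
If $f''$ vanished to finite order at $t_0$, it would change sign there, because $t_0$ is a local maximum of $f'$. Then $a$ would not be smooth. This proves Step 2. Since $f'$ is not constant on $[t_1,t_2]$, it also shows that $u$ is not real analytic.

\textbf{Step 3.} Now let $k=n-1$, $w=u-\ell(x_1)$ and $x_0=t_0e_1$. Let $E$ be the component of $x_0$ in $\{Dw=0\}$. By Sard's theorem $w$ is constant on $E$, so $w=0$ there. The set $E$ stays away from $z$, where $|Du|\to\infty$. If $E$ accumulated at $y\in\p\Omega$, then $\ell(y_1)=0$, and $\nu(y)=e_1$ by Lemma \ref{lem-bdry}. This contradicts \eqref{normal} and \eqref{zero}. So $E$ is compact, and Proposition \ref{prop-loj} applies at $x_0$.

On the axis $Dw=(f'-\mu)e_1$. By Step 2, for every $N$ we have $|Dw|<C_Ns^N$ on the segment from $x_0$ to $x_0+se_1$. The proposition gives $s\le C(C_Ns^N)^\beta$ for small $s>0$, which is false when $N\beta>1$. Thus $u$ is not smooth. \qed

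\section{The complex Hessian equations}
\label{sec-complex}
Let $P$ be the polynomial on real symmetric $2n\times2n$ matrices defined by $P(D^2u)=\s_k(u_{i\bar j})$. Let $\Gamma$ be the set of matrices whose Hermitian part $(u_{i\bar j})$ has $\s_1,\dots,\s_k>0$. This is the G\aa rding cone of $P$. It contains the positive definite matrices and lies in $\{\tr A>0\}$. The next lemma replaces Lemma \ref{lem-alg}.

\begin{lemma}
\label{lem-complex}
There is an open convex cone $\Gamma^*$ with the following property. If $A\in\p\Gamma$ and $\la_{2n-1}(A)>0$, then $P'(A)>0$, $\la_{2n}(A)<0$, and $A^{-1}$ is a smooth point of $\p\Gamma^*$ with inner normal $AP'(A)A$.
\end{lemma}
\begin{proof}
The form $A$ is positive on a real hyperplane, so its Hermitian part is positive on a complex hyperplane. By \eqref{ell}, applied to the Hermitian eigenvalues, $P'(A)>0$. Then $\tr(P'(A)A)=0$ forces $\la_{2n}<0$.

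By the Cauchy--Binet formula, $P$ is a linear combination of minors of order $k$. By Jacobi's identity for the minors of an inverse,
\[P^*(B)=\det B\cdot P(B^{-1})\]
is a linear combination of minors of order $2n-k$. So $P^*$ is a homogeneous polynomial that is affine along rank one directions. It is positive on positive definite matrices.

If $B$ is real and $t\in\mathbb C\setminus\R$, then $(B+tI)^{-1}=X+iY$, with $X$ and $Y$ real symmetric and $Y$ definite. Since $P$ is hyperbolic with respect to every positive definite matrix, $P(X+iY)\ne0$. Thus $P^*$ is hyperbolic with respect to $I$. By \cite{Gar}, the component $\Gamma^*$ of $I$ in $\{P^*>0\}$ is a convex cone.

Let $e$ be the negative eigenvector of $A$. The affine function $t\mapsto P^*(A^{-1}+t\,e\otimes e)$ vanishes at $0$, and for large $t$ its argument is positive definite. So it is positive for all $t>0$, and $A^{-1}\in\p\Gamma^*$. Finally, $(P^*)'(A^{-1})=|\det A|^{-1}AP'(A)A$.
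\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complex}]
The Hermitian eigenvalues of $D^2K$ are a positive multiple of $(1,\dots,1,1-\frac nk)$, and $K$ is a nondegenerate solution. The cone has Riesz characteristic $2n/k>2$, so $u_c$ exists by \cite[Theorem 3.5]{HL16}.

Define $F$ using $\Gamma$. It is again concave and monotone, and subsolutions are subharmonic. The proof of Lemma \ref{lem-max} applies with $\Gamma^*$ in place of $\Gamma_{n-k}$, for motions generated by translations and $U(n)$. Lemma \ref{lem-comp} and its consequences are unchanged.

Sections \ref{sec-AB} and \ref{sec-def} used orthogonal invariance only twice. The reflections in Lemma \ref{lem-pole} are not needed now, because $\al<0$. The matrix $S$ in Lemma \ref{lem-closed} can be chosen in the Lie algebra of $U(n)$, because $U(n)$ acts transitively on the unit sphere and $D_\tau\nu\perp\nu$. The rest of those sections applies as written, with $\la_{2n-1}$ in place of $\la_{n-1}$.
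\end{proof}

\appendix
\section{Strictly $(n-2)$-convex necks}
Attaching thin handles under a curvature condition is classical; see \cite{Sha} for $p$-convexity. We record the rotationally symmetric version used above. Let $d$ be a unit vector, $r$ the distance to the axis $\R d$, and $e_r=Dr$.

\begin{lemma}
\label{lem-neck}
There is a smooth, strictly $(n-2)$-convex domain of revolution about $\R d$ that contains $B_1$, agrees with $B_1$ outside $\{x\cdot d>0,\ r<\frac1{10}\}$, and is a round cylinder for large $x\cdot d$. On the modified part of the boundary, $\nu=\omega e_r+\sqrt{1-\omega^2}\,d$ with $0<\omega\le1$.
\end{lemma}
\begin{proof}
Where $0<\omega<1$, we regard $\omega$ as a function of $r$. The principal curvatures are $\omega/r$, with multiplicity $n-2$, and $\omega'(r)$. Put $\gamma=1/(n-2)$ and $W=r^\gamma\omega$. Strict $(n-2)$-convexity is equivalent to $W'>0$. The unit sphere corresponds to $W=r^{1+\gamma}$.

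Choose $\e$ with $(2\e)^\gamma<20^{-1-\gamma}$, and start from a half-infinite cylinder of radius $\e$, which is strictly $(n-2)$-convex. Continue its meridian smoothly in the direction $-d$, bending away from the axis. Stop so soon that strict $(n-2)$-convexity persists and that, on the new part, $r<2\e$ and $r<\omega<1$.

From there let $W$ increase so slowly that it stays below $r^\gamma$ and crosses $r^{1+\gamma}$ before $r=1/20$. Take a regularized maximum of these two functions. Then $W'>0$, $r\le\omega<1$, and $\omega=r$ near $r=1/10$. The resulting hypersurface ends in a piece of a unit sphere centered on the axis, and we translate that center to $0$. Since $\omega\ge r$, the hypersurface lies outside $B_1$.
\end{proof}

\end{document}
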